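\documentclass[prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{The beating period of accelerated Bose-Einstein condensates for every initial state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The beating of a condensate in an accelerated double well can be used to measure the acceleration, but its period also depends on the interaction and on the initial state. We determine the shape of this dependence in the two-mode model, for all values of the parameters. The period has at most one stationary point as a function of the energy. This point is a maximum, and it exists exactly between two explicit algebraic curves. The longest period, when finite, determines the modulus of the acceleration. After a balanced splitting at most two moduli are compatible with a measured period, and we find the exact interaction threshold for uniqueness. Finally, we prove a sharp bound on the frequency shift, valid for every periodic orbit and every two-body interaction.

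\bigskip

{\it PACS numbers:} 03.75.Kk, 03.75.Lm, 03.75.Dg
\end{abstract}

\maketitle

Trapped cold atoms measure a force by converting it into a frequency or a phase. In a vertical optical lattice the Bloch frequency gives the gravitational acceleration $g$ \cite{Poli}. Double wells offer a compact alternative: condensates have been split coherently on a chip \cite{Schumm} and used to sense gravity \cite{Hall}, and an array of double wells has been operated as a gradiometer \cite{Petrucciani}. In the last experiment the atomic interactions are cancelled by a Feshbach resonance. When they are present, they change the period $T$ of the beating between the wells \cite{Smerzi,Spagnolli}, and the passage from $T$ to $g$ is no longer immediate.

The two-mode equations for this motion are solved by elliptic functions, both for symmetric and for tilted wells \cite{Kenkre,RSFS,Andersen}. Sacchetti \cite{Sacchetti} expressed $T$ through the tilt, the interaction and the energy of the initial state, and observed in two numerical examples that the dependence on the energy can be weak or strong. The same equations are known in celestial mechanics as the Colombo top, whose equilibria, separatrices and explicit solutions are described in Refs.~\cite{Henrard,Haponiak}. These formulas give $T$ at each point, but they do not say how many extrema it has or whether it can be inverted. Two partial answers are available. Dullin and Ivanov \cite{Dullin} showed that an extremum of the period appears near a saddle-centre bifurcation, which is a local result. Chow and Sanders \cite{Chow} and Gavrilov \cite{Gavrilov} bounded the number of extrema for a particle in a fixed quartic potential. The population imbalance does move in a quartic potential, but this potential changes with the energy, so their bounds do not apply.

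Our aim is to settle these questions for all values of the parameters. The main result, (I) below, classifies $T$ as a function of the energy. Results (II) and (III) tell when a measured period determines $g$. Result (IV) gives a sharp error bar when the initial state is unknown. To our knowledge they are new, apart from the ingredients credited in the text. They are exact statements about the two-mode mean-field equations; higher modes and quantum fluctuations are not considered.

We use the model and the notation of Ref.~\cite{Sacchetti}. The normalized wave function solves the Gross-Pitaevskii equation
\[
i\hbar\,\partial_t\psi=-\frac{\hbar^2}{2m}\partial_\zeta^2\psi+V\psi+\epsilon|\psi|^2\psi+mg\zeta\psi ,
\]
where $V(\zeta)$ is a symmetric double well with level splitting $2\omega$. In the two-mode approximation $\psi=a_R\varphi_R+a_L\varphi_L$ up to a phase, where $\varphi_{R,L}$ are the single-well states, and
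\begin{equation}
ia_R'=-a_L+(\eta|a_R|^2+\rho)a_R,\qquad ia_L'=-a_R+(\eta|a_L|^2-\rho)a_L . \label{modes}
\end{equation}
The prime is the derivative in $\tau=\omega t/\hbar$, and
\[
\eta=\frac{\epsilon}{\omega}\int|\varphi_R|^4\,d\zeta,\qquad \rho=\frac{mgd}{\omega},\qquad d=\int\zeta|\varphi_R|^2\,d\zeta .
\]
Set $z=|a_R|^2-|a_L|^2$ and $x+iy=2a_R\bar a_L=\sqrt{1-z^2}\,e^{i\theta}$. Then the unit vector $\bm s=(x,y,z)$ obeys
\begin{equation}
\bm s'=2\,\bm s\times\nabla h,\qquad h=-x+\rho z+\tfrac12\lambda z^2,\qquad \lambda:=\eta/2 . \label{bloch}
\end{equation}
The energy of Ref.~\cite{Sacchetti} is $E=2h+\lambda$. On an orbit, $z$ and $z'=2y$ determine $\bm s$, so $z$ and $\bm s$ have the same minimal period $T$. The map $z\to-z$ reverses the sign of $\rho$, and $(x,z)\to(-x,-z)$ reverses the signs of $\lambda$ and $h$. Neither changes the periods. The cases $\lambda=0$, where $T=\pi/\sqrt{1+\rho^2}$, and $\rho=0$ \cite{Kenkre,RSFS} are classical. We therefore assume $\lambda>0$ and $\rho>0$.

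We first put the period in a form in which $h$ and $\rho^2$ enter linearly. For later use we do this for any quadratic Hamiltonian,
\begin{equation}
h=\bm B\cdot\bm s+\tfrac12\,\bm s\cdot\Lambda\bm s , \label{general}
\end{equation}
where $\Lambda$ is symmetric with eigenvalues $\lambda_1\le\lambda_2\le\lambda_3$. We denote by $B_i$ the components of $\bm B$ along the eigenvectors. This class contains every two-mode model with two-body interactions, including those which retain all overlap integrals \cite{Ananikian}. It is the free gyrostat, whose integrability by elliptic functions is classical \cite{Volterra,Opatrny}.

Fix a point $\bm s_0$ of a nonconstant periodic orbit, and let
\[
\bm c=\bm s(\tau)-\bm s_0,\qquad \xi=\frac{\bm c\cdot\Lambda\bm c}{|\bm c|^2},\qquad M=\Lambda-\xi,\qquad \bm p=M\bm s_0+\bm B .
\]
The function $\xi(\tau)$ is analytic, because the zeros of $\bm c$ are simple. Also $\bm p\ne0$ for every real $\xi$, because $\bm s_0$ is not stationary. By definition $\bm c\cdot M\bm c=0$, and the conservation of $h$ and $|\bm s|$ then gives $\bm p\cdot\bm c=0$. Hence $\bm p\times M\bm c=\gamma\bm c$ for a scalar $\gamma$. Since $\bm s'=2\bm s\times(M\bm c+\bm p)$ and $\bm s\cdot\bm c=|\bm c|^2/2$, we get $\xi'=2M\bm c\cdot\bm s'/|\bm c|^2=2\gamma$.

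Let $M_\perp$ be the restriction of the quadratic form $M$ to the plane orthogonal to $\bm p$. In an orthonormal basis adapted to $\bm c$ and $\bm p$ one reads $\gamma^2=-|\bm p|^2\det M_\perp=-(\det M)\,\bm p\cdot M^{-1}\bm p$. Expanding the last expression,
\begin{equation}
(\xi')^2=4W(\xi),\qquad W(\xi):=-|\bm p|^2\det M_\perp=\prod_{i}(\xi-\lambda_i)\Big[2h-\xi-\sum_i\frac{B_i^2}{\xi-\lambda_i}\Big]. \label{W}
\end{equation}
All real roots of the quartic $W$ lie in $[\lambda_1,\lambda_3]$, since $M$ is definite outside this interval.

Suppose that the roots of $W$ are simple. If $\xi$ were constant, $M_\perp$ would have infinitely many null directions; it would then vanish, and $W$ would have a double root. So $\xi$ oscillates between two consecutive roots $\xi_-<\xi_+$. For an intermediate value of $\xi$ the form $M_\perp$ has two null directions, and the line through $\bm s_0$ in each of them meets the sphere in at most one more point. Thus $\xi$ makes exactly one oscillation per period:
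\begin{equation}
T=\int_{\xi_-}^{\xi_+}\frac{d\xi}{\sqrt{W(\xi)}} . \label{TW}
\end{equation}
If $W$ is positive on two intervals, the two integrals are equal by Cauchy's theorem, and either may be used.

For the Hamiltonian (\ref{bloch}) we have $W=\xi[(\lambda-\xi)(\xi^2-2h\xi+1)-\rho^2\xi]$. We integrate from the root $\xi=0$ and substitute $\xi=\lambda/w$. This gives
\begin{equation}
T={\cal T}[G]:=\int_r^\infty\frac{dw}{\sqrt{G(w)}},\qquad G(w)=(w-1)(w^2-2\lambda hw+\lambda^2)-\rho^2w^2, \label{TG}
\end{equation}
where $r$ is the largest real root of $G$. Multiple roots occur for finitely many $h$, so (\ref{TG}) extends to all periodic orbits by continuity. We have $r>1$, because $G(1)=-\rho^2$. Moreover, since the real roots of $W$ lie in $[0,\lambda]$,
\begin{equation}
\text{at the energy of a nonstationary state, $G$ has no real root smaller than $1$.} \label{roots}
\end{equation}
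In terms of any point of energy $h$ on the sphere,
\begin{equation}
G(w)=(w-1)\big[(w+\lambda x)^2+\lambda^2y^2\big]-\big[\rho w+\lambda z(w-1)\big]^2 . \label{Gs}
\end{equation}

On real monic cubics, ${\cal T}$ is analytic wherever $r$ is simple. By Fatou's lemma it tends to $+\infty$ on approaching a cubic whose largest real root is multiple. We use (\ref{TG}) to define $T$ at stationary states and on separatrices as well. For a real polynomial $P$ of degree at most two let
\[
L(P)=\frac{d}{d\sigma}{\cal T}[G-\sigma P]\Big|_{\sigma=0},
\]
which is linear in $P$. A change of energy corresponds to $P=w(w-1)$ and a change of $\rho^2$ to $P=w^2$. The following property controls both.

\medskip
\noindent{\bf Lemma.} {\it Let $G$ be a real monic cubic whose largest real root $r$ is simple, and let $P=(w-\alpha_1)(w-\alpha_2)$ with $\alpha_1\le\alpha_2<r$.

(a) If the other two roots of $G$ are real and not smaller than $\alpha_2$, then $L(P)<0$.

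(b) If they are complex conjugate or equal, and $L(P)=0$, then $d^2{\cal T}[G-\sigma P]/d\sigma^2<0$ at $\sigma=0$.}
\medskip

To prove (a), take $Y=G-\sigma P$ as the integration variable. Then ${\cal T}=\int_0^\infty Y^{-1/2}\,\partial_Yw\,dY$, and $\partial_\sigma w=P/G_w$ at $\sigma=0$, where $G_w=dG/dw$. Therefore
\[
L(P)=\int_r^\infty\frac{d}{dw}\Big(\frac{P}{G_w}\Big)\frac{dw}{\sqrt G}.
\]
The roots $\beta_1<\beta_2$ of $G_w$ lie in $[\alpha_2,r)$. So $P/G_w=\frac13\prod_i(w-\alpha_i)/(w-\beta_i)$ is strictly decreasing for $w\ge r$, and $L(P)<0$.

In case (b) there are $D>0$ and $-1\le\kappa<1$ such that $G=D^3(X^3-2\kappa X^2+X)$ with $w=r+DX$. The substitution $X=\tan^2\phi$ gives
\begin{equation}
{\cal T}[G]=\frac{f(\kappa)}{\sqrt D},\qquad f(\kappa)=2\int_0^{\pi/2}\frac{d\phi}{\sqrt{1-k\sin^22\phi}}=\pi\sum_{j\ge0}f_jk^j,\qquad k=\frac{1+\kappa}{2}, \label{f}
\end{equation}
where $f_0=1$ and $f_{j+1}=f_j(j+\frac12)^2/(j+1)^2$. Let $n=d\ln f/d\kappa$. From $(j+1)f_{j+1}-jf_j=f_j/[4(j+1)]$ we obtain
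\[
4(1-\kappa)\,n=\frac{\sum_jf_jk^j/(j+1)}{\sum_jf_jk^j}.
\]
This ratio equals $1$ at $k=0$. It decreases with $k$, since its derivative in $\ln k$ is the covariance of $j$ and $1/(j+1)$ for the weights $f_jk^j$. Hence
\begin{equation}
0<n\le\frac1{4(1-\kappa)},\qquad \frac{dn}{d\kappa}\le\frac{n}{1-\kappa},\qquad n(-1)=\frac18 . \label{n}
\end{equation}
These are the only facts about elliptic integrals that we need.

After a positive rescaling of $G$ and $\sigma$ we may take $G=X^3-2\kappa X^2+X$ and $P=1+2uX+vX^2$. The hypothesis on the roots of $P$ says that $u>0$ and $0<v\le u^2$. Put
\begin{equation}
b=u+2\kappa,\qquad q=3-v-2\kappa b,\qquad\text{so that}\qquad 3-4\kappa^2-ub\le q<3-2\kappa b . \label{bq}
\end{equation}
The largest real root of $G-\sigma P$ is $X_\sigma=\sigma+2(b-\kappa)\sigma^2+O(\sigma^3)$. In the variable $\tilde X=X-X_\sigma$ this cubic reads $\tilde X^3-2C_2\tilde X^2+C_1\tilde X$. Up to terms $O(\sigma^3)$,
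\begin{align*}
C_1&=1-2b\sigma+(2q-3-4\kappa b+8\kappa^2)\sigma^2,\\
C_2&=\kappa-(\tfrac12q+\kappa b)\sigma-3(b-\kappa)\sigma^2,\\
C_2/\sqrt{C_1}&=\kappa-\tfrac12q\sigma+\big(\tfrac92\kappa-4\kappa^3-3b+2\kappa^2b+\tfrac12\kappa b^2-\tfrac12bq-\kappa q\big)\sigma^2 .
\end{align*}
Since ${\cal T}[G-\sigma P]=C_1^{-1/4}f(C_2/\sqrt{C_1})$, we find
\begin{equation}
\ln{\cal T}[G-\sigma P]=\ln{\cal T}[G]+\tfrac12(b-nq)\,\sigma+\Phi\,\sigma^2+O(\sigma^3). \label{first}
\end{equation}
The condition $L(P)=0$ means $b=nq$. Using it, the second coefficient becomes
\[
\Phi=\frac34-2\kappa^2-\frac q2+\frac{q^2}{8}\frac{dn}{d\kappa}+n\,\Xi,\qquad \Xi:=(4\kappa^2-3)\Big(u+\frac\kappa2\Big)+\frac{\kappa u^2}2 .
\]
We must show that $\Phi<0$. By (\ref{n}), $q^2\,dn/d\kappa\le bq/(1-\kappa)$. By (\ref{bq}), $\frac34-2\kappa^2-\frac14q\le-\kappa^2+\frac14ub$. Therefore
\begin{equation}
\Phi\le-\kappa^2+\Theta+n\,\Xi,\qquad \Theta:=\frac{ub}4-\frac q4\Big(1-\frac{b}{2(1-\kappa)}\Big). \label{Phi}
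\end{equation}

Suppose that $q\ge0$. Then $0\le4(1-\kappa)b\le q<3-2\kappa b$, so $2\kappa<b<3/(4-2\kappa)$. This forces $\kappa<\frac12$ and $b<1$. The bracket in $\Theta$ is thus positive, and
\[
\Theta\le\tfrac14b(b-2\kappa)-(1-\kappa)b+\tfrac12b^2=-b\big(1-\tfrac12\kappa-\tfrac34b\big)\le0 .
\]
Suppose instead that $q<0$. Then $2\kappa<b<0$, and (\ref{bq}) gives $|q|<4\kappa^2-3\le\kappa^2$. So $\kappa<-\sqrt3/2$, $|b|=n|q|\le\frac14$, and $\Theta\le\frac9{32}\kappa^2$.

Three ranges of $\kappa$ remain. For $0\le\kappa<\frac12$ we have $q\ge0$ and $u\le b<1$, so $\Xi\le-2u+u/4<0$. For $-\sqrt3/2\le\kappa<0$ we have $q\ge0$ and $u\ge2|\kappa|$, so again $\Xi<0$. In both ranges (\ref{Phi}) gives $\Phi<0$. For $\kappa<-\sqrt3/2$ we have $\Xi\le\kappa^2u-\frac12|\kappa|u^2\le\frac12\kappa^2$ and $n\le\frac14$, so $\Phi\le(-1+\frac9{32}+\frac18)\kappa^2<0$. The Lemma is proved.

We can now describe the dependence on the initial state. With $S=8-8\chi-\chi^2$, consider the curve
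\begin{equation}
\lambda^2=\frac{27\chi^2(4-\chi)^3}{S^3},\qquad \rho^2=\frac{16(2-\chi)^2(1+\chi)^3(4+\chi)}{S^3}. \label{curve}
\end{equation}
We shall see that the arc $0<\chi<2\sqrt6-4$ is the graph of a function $\rho_+(\lambda)$ on $\lambda>0$, and that the arc $-1<\chi<0$ is the graph of a function $\rho_-(\lambda)$ on $0<\lambda<1$. Both arcs start from $(\lambda,\rho)=(0,1/\sqrt2)$. For $\lambda\ge1$ we set
\[
\rho_-(\lambda)=(\lambda^{2/3}-1)^{3/2},
\]
which is the known boundary of the region with four stationary states \cite{Henrard,Haponiak}. Let $[h_{\min},h_{\max}]$ be the range of $h$ on the sphere.

\medskip
\noindent{\bf (I)} {\it For every $\lambda>0$ one has $\rho_-<\rho_+$. On $h_{\min}<h<h_{\max}$ the period behaves as follows.

(i) If $\rho\ge\rho_+$, then $dT/dh<0$.

(ii) If $\rho_-<\rho<\rho_+$, then $dT/dh$ has exactly one zero $h_*$, which is a nondegenerate maximum of $T$.

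(iii) If $\rho\le\rho_-$ and $\lambda<1$, then $dT/dh>0$.

(iv) If $\rho\le\rho_-$ and $\lambda>1$, then $T$ is infinite at exactly one energy $h_s$, with $dT/dh>0$ below it and $dT/dh<0$ above it.}
\medskip

We begin with the two extreme energies. A stationary state satisfies $y=0$ and $z(1+\lambda x)=-\rho x$, so $x\ne0$. The ground state has $x>0$. The highest state has $x<0$ and $z\ge0$, hence $1+\lambda x>0$. For both,
\begin{equation}
\rho=\frac{(1+\lambda x)\sqrt{1-x^2}}{|x|}. \label{stat}
\end{equation}
On each of the branches $0<x<1$ and $-\min(1,1/\lambda)<x<0$, the right-hand side decreases from $+\infty$ to $0$ as $|x|$ grows. At these states (\ref{Gs}) becomes $G=(w+\lambda x)^2(w-x^{-2})$. Thus
\begin{equation}
r=x^{-2},\qquad\kappa=-1,\qquad D=x^{-2}+\lambda x>0,\qquad T=\pi/\sqrt D . \label{small}
\end{equation}
For $P=w(w-1)$ we have $2u=D/r+D/(r-1)$ and $v=D^2/[r(r-1)]$. At $\kappa=-1$ we also have $b-nq=(6u+v-15)/8$. Multiplying by $8x^4r(r-1)$, we see from (\ref{first}) that $dT/dh$ has the sign of
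\[
N(x)=\lambda^2x^6-3\lambda x^5+8\lambda x^3+12x^2-8 .
\]
On both branches $dN/dx=6\lambda^2x^5-15\lambda x^4+24x(1+\lambda x)$ has the sign of $x$. So $N$ increases with $|x|$, and
\[
N(0)=-8,\qquad N(\pm1)=(\lambda\pm1)(\lambda\pm4),\qquad N(-1/\lambda)=4\lambda^{-4}+4\lambda^{-2}-8 .
\]
Hence $N$ has exactly one zero on the positive branch. On the negative branch it has exactly one zero if $\lambda<1$, and it is negative if $\lambda\ge1$. With $\chi=\lambda x^3$ the equation $N=0$ reads $x^2=S/[3(4-\chi)]$, and (\ref{stat}) turns it into (\ref{curve}). These zeros therefore define $\rho_\pm$. It follows that $dT/dh$ has the sign of $\rho_+-\rho$ at $h_{\min}$. At $h_{\max}$ it has the sign of $\rho_--\rho$ if $\lambda<1$, and it is negative if $\lambda\ge1$.

Next we locate the energies where $T$ is infinite. Write $G=w(w-1)[F(w)-2\lambda h]$, where
\[
F=w+\frac{\lambda^2}{w}-\frac{\rho^2w}{w-1},\qquad w^2\frac{dF}{dw}=w^2+\frac{\rho^2w^2}{(w-1)^2}-\lambda^2 .
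\]
On $w>1$ the function $F$ goes from $-\infty$ to $+\infty$. The function $w^2dF/dw$ first decreases and then increases, with minimum $(1+\rho^{2/3})^3-\lambda^2$. If this minimum is positive, $r$ is simple for all $h$. Otherwise we are in case (iv), and $r$ is multiple for exactly one value $h_s=F(w_s)/2\lambda$, where $w_s$ is the largest zero of $dF/dw$. The point $x=-w_s/\lambda$, $y=0$, $z=-\rho w_s/[\lambda(w_s-1)]$ lies on the sphere, and by (\ref{Gs}) its energy is $h_s$. Since $T$ is finite at the extreme energies, $h_{\min}<h_s<h_{\max}$.

Finally we apply the Lemma with $P=w(w-1)$. By (\ref{roots}), part (a) or part (b) applies at every interior energy where $T$ is finite. By (\ref{small}), part (b) applies at the two endpoints. So $d^2T/dh^2<0$ at every zero of $dT/dh$. On an interval where $T$ is finite, $dT/dh$ therefore has at most one zero, and it is positive before the zero and negative after it. In case (iv), the divergence at $h_s$ excludes a zero on either side. In particular $dT/dh>0$ at $h_{\min}$, which gives $\rho_-<\rho_+$ for $\lambda>1$; for $\lambda=1$ this inequality is trivial. For $\lambda<1$ it holds because $dT/dh$ cannot be both $\le0$ at $h_{\min}$ and $\ge0$ at $h_{\max}$. The signs at the endpoints now give (i), (ii) and (iii). This proves (I).

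In particular, the shortest period is always one of the two values (\ref{small}), and in cases (i) and (iii) the other value is the longest. Result (I) also explains the two examples of Ref.~\cite{Sacchetti}. For $(\eta,\rho)=(0.2,0.5)$ the highest state has $x<-0.85$, and $N(-0.85)>0$, so we are in case (iii). For $(\eta,\rho)=(4.2,2.5)$ the ground state has $x>0.7$, while $N(0.7)>0$ and $\rho_-<1$, so we are in case (ii). The interior maximum reported there is thus the only stationary point.

We turn to the measurement of $g$. Let $T_{\max}$ be the largest value of $T$ over all initial states. By (I) it is finite except in case (iv), and there is no other local maximum in the energy. Being a maximum, it is unaffected to first order by errors in the preparation.

\medskip
\noindent{\bf (II)} {\it At fixed $\lambda$, the period $T_{\max}$ is strictly decreasing in $\rho$ wherever it is finite, so it determines $|g|$. At $h=h_*$ one has $\partial T/\partial\rho<0$ and $\partial T/\partial\lambda>0$. Hence no periodic orbit has a period which is stationary with respect to both the energy and the interaction.}
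\medskip

Indeed, let $P=(w-\alpha)(w-r)$ with $\alpha\le r$. This perturbation does not move the root $r$, so $L(P)=\frac12\int_r^\infty PG^{-3/2}dw>0$. At $h_*$ we have $L\big(w(w-1)\big)=0$, and linearity gives
\[
\frac{\partial T}{\partial(\rho^2)}=L(w^2)=-\frac{L\big(w(w-r)\big)}{r-1}<0,\qquad
\frac{\partial T}{\partial\lambda}=-2\lambda L(w-1)=\frac{2\lambda}{r}L\big((w-1)(w-r)\big)>0 .
\]
In case (ii) the nondegenerate maximum $h_*$ depends smoothly on $\rho$, so $dT_{\max}/d\rho=\partial T/\partial\rho<0$. In the other two cases $T_{\max}=\pi/\sqrt D$, with $dD/dx=\lambda-2x^{-3}$. In case (iii), $x<0$ increases with $\rho$ and $dD/dx>0$. In case (i), $x>0$ decreases with $\rho$, and $N(x)\le0$ implies $5\lambda x^3\le8$, so $dD/dx<0$. In both cases $D$ increases with $\rho$. Since $T_{\max}$ is continuous, (II) follows.

A common preparation splits the cloud into equal parts, so that $z_0=0$, with some relative phase $\theta_0$. For this protocol the ambiguity in $g$ can be described exactly.

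\medskip
\noindent{\bf (III)} {\it Fix $\eta$ and $\theta_0$, and let $z_0=0$. There is $\rho_*\ge0$ such that $T$ is strictly increasing for $0<\rho<\rho_*$ and strictly decreasing for $\rho>\rho_*$. So at most two values of $|g|$ give the same period. The period determines $|g|$ uniquely for every prescribed $\theta_0$ if and only if}
\[
|\eta|\le4\sqrt6-8\approx1.80 .
\]

Here $h=-\cos\theta_0$ does not depend on $\rho$, and $G=w^2[R(w)-\rho^2]$, where $R=(w-1)(w^2-2\lambda hw+\lambda^2)/w^2$. The cubic $w^3dR/dw=w^3-(\lambda^2+2\lambda h)w+2\lambda^2$ has a negative root, so it has at most two positive ones. If it has two distinct ones, the smaller is a local maximum of $R$ and cannot be the largest root of $G$. Hence $T$ is infinite for at most one $\rho>0$. The initial state is not stationary for $\rho>0$, so (\ref{roots}) holds and the Lemma applies with $P=w^2$. As in (I), every stationary point of $T$ as a function of $\rho^2$ is a nondegenerate maximum. Also $T\to0$ as $\rho\to\infty$, by the bound (IV) proved independently below. This gives the first assertion.

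To find the threshold, let $\lambda<1$. The product of the roots of $G$ is $\lambda^2<1$, so by (\ref{roots}) they cannot all be real, and $T$ is finite for all $\rho>0$. At $\rho=0$ we have $r=1$, and the other two roots are conjugate or equal, with modulus $\lambda$. Part (b) of the Lemma therefore applies at $\rho=0$ too, and $\rho_*=0$ exactly when $b-nq\le0$ there. The position of the roots gives
\[
\kappa<0,\qquad D\le1+\lambda,\qquad 1+2\kappa D+D^2=\lambda^2 .
\]
For $P=w^2$ we have $u=D$ and $v=D^2$. Thus $b=(\lambda^2-1)/D\le\lambda-1$ and $q=4(1-\kappa^2)-\lambda^2\ge-\lambda^2\kappa^2$. By (\ref{n}),
\begin{equation}
b-nq\le\lambda-1+\frac{\lambda^2\kappa^2}{4(1+|\kappa|)}\le\lambda-1+\frac{\lambda^2}{8}. \label{thr}
\end{equation}
The right-hand side is nonpositive precisely for $\lambda\le2\sqrt6-4$. Conversely, for $\theta_0=0$ and any $\lambda>0$ we have $G=(w-1)(w+\lambda)^2$ at $\rho=0$. Then $\kappa=-1$, $D=1+\lambda$, and equality holds throughout (\ref{thr}). So $\rho_*>0$ whenever $\lambda>2\sqrt6-4$, and (III) is proved.

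If nothing is known about the initial state, a measured period still confines $g$ to an explicit interval. This remains true for the general Hamiltonian (\ref{general}), for which (I) can fail: if the $\lambda_i$ are distinct and $\bm B\ne0$ is small and along the middle axis, $T$ has a minimum between two separatrix energies.

\medskip
\noindent{\bf (IV)} {\it Every nonconstant periodic orbit of the Hamiltonian (\ref{general}) satisfies}
\begin{equation}
\Big|\frac{\pi}{T}-|\bm B|\Big|\le\lambda_3-\lambda_1 . \label{bound}
\end{equation}
{\it For the model (\ref{modes}) this reads $\big|\pi/T-\sqrt{1+\rho^2}\big|\le|\eta|/2$, and the constant $1/2$ cannot be lowered on either side.}
\medskip

The upper bound on $\pi/T$ also follows from Yorke's inequality \cite{Yorke}, which bounds the period from below by $2\pi$ over the Lipschitz constant of the vector field. The following argument gives both sides. The period is continuous in $\Lambda$, $\bm B$ and $\bm s_0$. So we may assume that the $\lambda_i$ are distinct, that all $B_i\ne0$ and that $W$ has simple roots. By (\ref{W}), $W(\lambda_i)=-B_i^2\prod_{j\ne i}(\lambda_i-\lambda_j)$, which is positive only for $i=2$. In (\ref{TW}) we may therefore take $\lambda_1<\xi_-<\lambda_2<\xi_+<\lambda_3$. Write $W=(\xi-\xi_-)(\xi_+-\xi)Q(\xi)$, with $Q$ a monic quadratic. The mean value theorem gives $\pi/T=\sqrt{Q(\xi_*)}$ for some $\xi_*\in[\xi_-,\xi_+]$. On the other hand,
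\[
|\bm B|^2=\sum_i\mu_iQ(\lambda_i),\qquad \mu_i=\frac{(\lambda_i-\xi_-)(\lambda_i-\xi_+)}{\prod_{j\ne i}(\lambda_i-\lambda_j)}>0,\qquad\sum_i\mu_i=1,
\]
where the last identity is Lagrange interpolation. So $|\bm B|$ lies between the smallest and the largest of the numbers $\sqrt{Q(\lambda_i)}$. If $Q$ has a nonreal root $Z$, then $\sqrt Q=|\xi-Z|$ varies by at most $\lambda_3-\lambda_1$ on $[\lambda_1,\lambda_3]$. If the roots of $Q$ are real, they lie in $[\lambda_1,\lambda_3]$, so both $\pi/T$ and $|\bm B|$ belong to $[0,\lambda_3-\lambda_1]$. In either case (\ref{bound}) holds.

For sharpness, let $\rho\to\infty$ at fixed $\lambda$ in (\ref{stat}) and (\ref{small}). Then $\pi/T-\sqrt{1+\rho^2}$ tends to $-\lambda$ at the ground state and to $+\lambda$ at the highest state. These values are approached by small periodic orbits, which completes the proof of (IV).

In physical units the beating frequency is $\nu_b=\omega/(\hbar T)$, and (IV) becomes
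\[
\Big|\pi\hbar\nu_b-\sqrt{\omega^2+(mgd)^2}\Big|\le\frac{|\epsilon|}{2}\int|\varphi_R|^4\,d\zeta .
\]
The uniqueness condition of (III) is $|\epsilon|\int|\varphi_R|^4d\zeta\le(4\sqrt6-8)\,\omega$. To leading semiclassical order, $2d$ is the distance between the wells and the integral equals $1/(a_H\sqrt{2\pi})$, where $a_H$ is the oscillator length of one well \cite{Sacchetti}.

In conclusion, the beating period of an accelerated two-mode condensate depends on the energy in one of four ways, and explicit curves separate the four regimes. For a measurement of $g$ with known trap and interaction parameters, the slowest beat gives a unique value and suppresses preparation errors to first order. When it occurs at a finite amplitude, it always remains sensitive to the interaction, and hence to the atom number. A balanced splitting gives a unique value for $|\eta|\le4\sqrt6-8$ and at most two values otherwise. For an unknown initial state, the error made by neglecting the interaction is bounded by (\ref{bound}).

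\end{document}
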